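\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks[2]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\ges}{\gtrsim}
\newcommand{\lea}{\lessapprox}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\ind}{\mathbf 1}
\newcommand{\ft}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\cj}{\overline}
\newcommand{\NN}{\mathcal N}
\newcommand{\TT}{\mathcal T}
\newcommand{\HH}{\mathcal H}
\newcommand{\EE}{\mathcal E}
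\newcommand{\QQ}{\mathcal Q}
\newcommand{\II}{\mathcal I}
\newcommand{\sM}{\mathsf M}
\newcommand{\st}{\mathsf t}
\newcommand{\tr}{\mathfrak t}

\begin{document}

\title[Quasi-invariance beyond white noise for FNLS]{Quasi-invariance of Gaussian measures beyond white noise for fractional nonlinear Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the renormalized cubic fractional nonlinear Schr\"odinger equation on the circle, with dispersion $(-\partial_x^2)^\al$, $\al>1$, and Gaussian initial data of covariance $(1-\partial_x^2)^{-s}$. We prove almost sure global well-posedness, quasi-invariance and polynomial growth bounds for $s_0(\al)<s\le\frac12$, where $s_0(\al)=\max\big(1-\frac{3\al^2}{5\al-1},\frac{1-\al}3\big)$. The threshold of Forlano and Tolomeo exceeds $\frac14$ for every $\al$. Ours is below $\frac14$ for every $\al$, equals $-\frac13$ for the fourth order equation, and tends to $-\infty$ linearly in $\al$. We also show that a linear rate is the best possible.

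The proof replaces the renormalized mass, which does not exist for $s\le\frac14$, by an almost conservation law for a Gaussian measure that is white at low frequencies.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
We are concerned with the equation
\begin{equation}\label{NLS}
i\partial_tu+(-\partial_x^2)^\al u\pm\Big(|u|^2-2\int_\T|u|^2dx\Big)u=0,\qquad u(0)=u_0,
\end{equation}
where $\al>1$ and $\T=\R/2\pi\Z$ has total measure one. The initial data is sampled from
\[
\mu_s=\operatorname{Law}\Big(\sum_{n\in\Z}\frac{g_n}{\jb n^s}e^{inx}\Big),
\]
with $g_n$ independent standard complex Gaussians. This is a measure on $H^\sigma(\T)$ for $\sigma<s-\frac12$, and $\mu_0$ is white noise. One would like to construct a global flow for $\mu_s$-almost every datum and, following Tzvetkov \cite{Tz}, to decide whether $\mu_s$ is quasi-invariant, that is, whether the flow preserves its null sets. Quasi-invariance can fail for Hamiltonian equations; see \cite{CT,Coe}.

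For $s>\frac12$ the data is in $L^2$, and quasi-invariance is due to Forlano and Seong \cite{FS}. For $s\le\frac12$, Forlano and Tolomeo \cite[Theorem 1.1]{FT} obtained almost sure global well-posedness, quasi-invariance and polynomial growth when $s>s_*(\al)$. Their explicit threshold satisfies
\[
s_*(\al)>\tfrac14,\qquad \lim_{\al\to1}s_*(\al)=\tfrac12,\qquad\lim_{\al\to\infty}s_*(\al)=\tfrac14 .
\]
For $\al=2$, Oh and Seong \cite{OS} had reached the slightly larger range $s>\frac3{10}$. The value $\frac14$ is a barrier for the method of \cite{FT}, which relies on the conservation of the Wick ordered mass. That random variable exists only for $s>\frac14$.

Two other kinds of results reach rougher data. The first is deterministic: \eqref{NLS} is globally well-posed in $H^\sigma$ for $\sigma\ge\frac{1-\al}3$, by Brun, Li, Liu and Zine \cite{BLLZ} (see also \cite{OW}). This covers the support of $\mu_s$ when $s>\frac12+\frac{1-\al}3$. The second concerns white noise, which is formally invariant. Its invariance is proved in \cite{OTW} for $\al=2$ and follows from \cite{BLLZ} for $\al>\frac52$. The preprint \cite{Deya} treats the defocusing integrable case $\al=1$.

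\subsection{Main result}
Let $P_N$ be the projection on the frequencies $|n|\le N$, where $N$ is always dyadic. Let $u^N$ be the Galerkin approximation of \eqref{NLS}, obtained by applying $P_N$ to the nonlinearity and to the data. The $n$-th Fourier coefficient of the nonlinearity is $\NN_n(u)-|\ft u(n)|^2\ft u(n)$, where
\[
\NN_n(u)=\sum_{\substack{n_1-n_2+n_3=n\\ n_2\ne n_1,n_3}}\ft u(n_1)\cj{\ft u(n_2)}\ft u(n_3).
\]
We call $u\in C_tH^\sigma$ a \emph{solution} if, for each $n$, the functions $\NN_n(P_Nu)$ converge in $H^{-1}_{\rm loc}$ in time, and the equation for $\ft u(n)$ holds with this limit in place of $\NN_n(u)$.

\begin{theorem}\label{thm:main}
Let $\al>1$, $\sigma<s-\frac12$, and
\begin{equation}\label{range}
\frac12\ge s>s_0(\al):=\begin{cases}1-\dfrac{3\al^2}{5\al-1}&\text{if }1<\al\le2,\\[8pt] \dfrac{1-\al}3&\text{if }\al\ge2.\end{cases}
\end{equation}
For either sign in \eqref{NLS}, there is a measurable map $u_0\mapsto(\Phi_t(u_0))_{t\in\R}\in C(\R;H^\sigma)$ with the following properties.
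\begin{enumerate}
\item[(i)] For $\mu_s$-a.e.\ $u_0$, it is a global solution of \eqref{NLS}. For every $T$, the approximations $u^N$ converge to it in $C([-T,T];H^\sigma)$, in $\mu_s$-probability. For all $t,t'$ we have $\Phi_{t+t'}=\Phi_t\circ\Phi_{t'}$ almost surely.
\item[(ii)] For every $t$, the measures $(\Phi_t)_\#\mu_s$ and $\mu_s$ are equivalent.
\item[(iii)] There is $A=A(\al,s)$ such that $\|\Phi_t(u_0)\|_{H^\sigma}\les_{u_0,\sigma}\jb t^A$ for $\mu_s$-a.e.\ $u_0$.
\end{enumerate}
\end{theorem}

The solutions of \cite{FT} are limits of the same approximations, and $s_0(\al)<\frac14<s_*(\al)$. Hence Theorem \ref{thm:main} strictly extends \cite[Theorem 1.1]{FT} for every $\al>1$. Some values of the thresholds are as follows.
\[
\begin{array}{c|cccc}
&\al\to1&\al=3/2&\al=2&\al\to\infty\\ \hline
\text{\cite{FT,OS}}&1/2&0.322\ldots&3/10&1/4\\
\text{Theorem \ref{thm:main}}&1/4&-1/26&-1/3&-\infty
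\end{array}
\]
The range includes measures rougher than white noise once $\al>\frac16(5+\sqrt{13})\approx1.434$. For $\al\ge2$ the data may be half a derivative rougher than the deterministic theory allows. Equivalently, up to the endpoint, it is enough that the \emph{Cameron--Martin space} $H^s$ lies in the range of \cite{BLLZ}.

The linear dependence on $\al$ has the correct order.

\begin{proposition}\label{prop:neg}
Let $\al>1$ and $s<-\max(2,\frac{2\al}3)$. For every $T>0$, no subsequence of $\int_\T u^N(t)dx$ converges in $C([0,T])$ in $\mu_s$-probability.
\end{proposition}

\subsection{Overview of the proof}
As in \cite{FT}, we globalize by a quasi-invariant version of Bourgain's argument \cite{Bo94} (see also \cite{Kn}), and we obtain tail estimates by perturbing typical data in Cameron--Martin directions. There are three main differences.

\smallskip\noindent\emph{A flattened measure.}
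Given a large $K$, we replace $\mu_s$ by an equivalent Gaussian measure $\mu^K$ whose variances are constant for $|n|\le K$. Up to logarithms in the exponent, this costs a factor $e^K$. By Gaussian concentration, it then suffices to consider data within Cameron--Martin distance about $K^{1/2}$ of a typical sample. For such data we show that the quadratic form defining $\mu^K$ changes at a rate $K^{1-c}$. So the transported measure stays under control up to time $K^c$. This is a probabilistic version of the $I$-method \cite{CKSTT}. Flattened norms appear in the deterministic works \cite{OW,BLLZ}.

\smallskip\noindent\emph{Conditioning on the amplitudes.}
For $s<0$ the resonant term rotates the $n$-th mode at the unbounded speed $|\ft u(n)|^2$. We remove its initial value with the gauge of \cite{TT,OTW}. We then condition on the amplitudes $|\ft u_0(n)|$, which makes the gauge deterministic, and use only the randomness of the angles. The solution is a long Picard expansion, as in \cite{BOP}, plus a remainder of Cameron--Martin regularity. The expansion is estimated with a variant of the random tensor bounds of Deng, Nahmod and Yue \cite{DNY}, which we prove from a Poincar\'e inequality and the non-commutative Khintchine inequality. Related uses of these two tools are in \cite{LOTT,HT,Ka}.

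\smallskip\noindent\emph{Time reversal.}
The increment of the quadratic form over a \emph{symmetric} time interval has conditional mean zero, so only its fluctuations need to be estimated. We recover one-sided increments by a reflection argument and the maximal ergodic theorem.

\subsection{Further remarks}
\begin{remark}
We do not determine the optimal threshold. For $\al\ge3$, our two results place the threshold for convergence of $u^N$ between $-\frac{2\al}3$ and $\frac{1-\al}3$. Formally, frequencies of size $N$ shift the phase velocity of the low modes by $N^{2-2\al-4s}$. This suggests that the true threshold is $\frac{1-\al}2$, but we prove neither direction of that statement. In particular, for $\al$ near $1$ we do not reach all $s>0$.
\end{remark}

\begin{remark}
Almost surely, on each bounded time interval, the solution is a concatenation of finitely many of the local solutions of Proposition \ref{prop:lwp}. Each of these is given by the unique fixed point of a contraction. We make no claim of uniqueness in all of $C_tH^\sigma$, nor of $L^p$ bounds for the density.
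\end{remark}

\subsection{Structure of the paper}
Section \ref{sec:prelim} contains the parameters, the measures $\mu^K$, and the counting and probabilistic lemmas. The local theory is in Section \ref{sec:lwp} and the almost conservation law in Section \ref{sec:energy}. Section \ref{sec:long} gives long-time bounds uniform in $N$. In Section \ref{sec:limit} we prove Theorem \ref{thm:main} and Proposition \ref{prop:neg}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
No estimate depends on the sign in \eqref{NLS}, and we take it to be $+$. Put $\omega(y)=|y|^{2\al}$ and $s_-=\max(-s,0)$. Fix an even $\chi\in C_c^\infty((-2,2);[0,1])$ equal to $1$ on $[-1,1]$. Let $\Phi^N_t$ be the flow of
\begin{equation}\label{trunc}
\partial_t\ft u(n)=i\big(\omega(n)-|\ft u(n)|^2\big)\ft u(n)+i\ind_{|n|\le N}\NN_n(P_Nu).
\end{equation}
Thus $P_N\Phi^N_t(u_0)=u^N(t)$, while each mode $|n|>N$ rotates with constant modulus. By mass conservation, $\Phi^N$ is a global continuous flow on $H^\sigma$.

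Except in the proof of Proposition \ref{prop:neg}, we assume \eqref{range}. The letter $c$ denotes positive constants depending only on $\al,s$. We first choose $\eps>0$ small in terms of $\al,s$, then $b$ with $0<b-\frac12\ll\eps$. The dyadic number $K$ is sufficiently large. Implicit constants never depend on $K$ or $N$. Set
\begin{gather*}
a=K^{-s},\qquad m=Ka^2,\qquad h=K^\eps m^{\frac1{2\al-1}},\qquad\tau=h^{-2\al},\qquad x_n=\max(1,|n|/K),\\
\ell_R=\tau^{-1}R^{2-2\al},\qquad \ell=K^\vartheta+h\ell_K^{1/2},\qquad q=1+\ell_K^{1/2},\\
\vartheta=\tfrac23+\tfrac{\max(\al-2,0)}{3(2\al-1)}<1,\qquad\beta=\tfrac{\al-1}{2\al},\qquad\gamma=1-2s+s_-.
\end{gather*}
Here $m$ is the mass carried by the frequencies below $K$, $\tau$ is the local existence time, and $\ell_R,\ell$ count near-resonances on that time scale.

\begin{lemma}\label{lem:num}
We have
\begin{gather}
3s_-<\al-1,\qquad s>\tfrac23-\tfrac\al2,\qquad s_-\le\gamma<\al,\label{num1}\\
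h\le K^{3/5},\qquad\tau mh=K^{-(2\al-1)\eps},\qquad\ell_K\le\min(K,h^2,\ell),\qquad m^2\ell\les K^{2\al-c}.\label{num2}
\end{gather}
Moreover, if $M=Kx\ge K$ and $1\le\kappa\le\min(x,M^{1/2\al})$, then
\begin{equation}\label{num3}
\kappa^{\frac12-2s}x^{2s_-+\eps}\le(M/h)^{\al-1}.
\end{equation}
\end{lemma}

\begin{proof}
For every $\al>1$, $s_0(\al)$ is the larger of the two expressions in \eqref{range}. So $3s_-<\al-1$ and
\begin{equation}\label{num0}
\frac{1-2s}{2\al-1}<\frac{3\al-1}{5\al-1}\le\min\Big(\frac35,\frac{2\al-1}{2\al}\Big).
\end{equation}
The inequality $s>\frac23-\frac\al2$ follows from \eqref{num0} if $\al\le2$, and from $3s_-<\al-1$ if $\al\ge2$. This gives \eqref{num1}, and also $2(1-2s)+\vartheta<2\al$. The first inequality in \eqref{num0} gives $m^2h\ell_K^{1/2}\le K^{2\al-c}$. The second then gives $h\le K^{3/5}$ and $\ell_K\le K$. Since $h\le K$, we have $\ell_K\le h^2$ and hence $\ell_K\le\ell$.

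For \eqref{num3} we may assume $s<\frac14$ and that $\kappa$ is maximal. Both sides are piecewise powers of $x$, and the case $x=1$ is trivial. It remains to check the break point $x^{2\al-1}=K$ and the exponent as $x\to\infty$. For small $\eps$, these conditions follow from
\[
\tfrac12-2s+2s_-<(\al-1)(2\al-1+2s),\qquad\tfrac1{2\al}(\tfrac12-2s)+2s_-<\al-1.
\]
By \eqref{num1}, $2\al-1+2s>\al+\frac13$. If $s\ge0$, both inequalities hold because \eqref{num0} implies $\frac12-2s<\frac65(\al-1)$. If $s<0$, the first holds because $\frac12-4s<2\al-\frac{13}6<(\al-1)(\al+\frac13)$, and the second because $\frac12-2s<\frac{2\al}3$ and $2s_-<\al-\frac43$.
\end{proof}

\subsection{On the measures $\mu^K$}
Let
\[
w(y)=K^{2s}\chi(y/K)+\jb y^{2s}(1-\chi(y/K)),\qquad a_n=w(n)^{-1/2}\sim ax_n^{-s},
\]
and let $\mu^K$ be the law of $\sum a_ng_ne^{inx}$. It differs from $\mu_s$ only in the modes $|n|\le2K$, so the two measures are equivalent. Outside a set of $\mu_s$-measure $O(K^{-2})$, we have $\jb n^{2s}|\ft u_0(n)|^2\le3\log K$ for all $|n|\le2K$. Since $s\le\frac12$, this implies
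\begin{equation}\label{density}
\frac{d\mu_s}{d\mu^K}(u_0)\le\prod_{|n|\le2K}a_n^2\jb n^{2s}e^{|\ft u_0(n)|^2/a_n^2}\le e^{CK\log^2K}.
\end{equation}

Write $\ft u_0(n)=r_ne^{i\theta_n}$. Under $\mu^K$, the angles are independent, uniform, and independent of the amplitudes. Let $S=\{n:r_n>a_n\log(K+|n|)\}$. We call $(r_n)$ \emph{admissible} if
\[
\sum_{n\in S}r_n^2/a_n^2\le K\log^4K.
\]
The expectation of $\exp(\frac12\sum_Sr_n^2/a_n^2)$ is at most $\prod_n(1+2e^{-\frac12\log^2(K+|n|)})\les1$. Hence
\begin{equation}\label{adm}
\mu^K\big((r_n)\text{ is not admissible}\big)\les e^{-\frac12K\log^4K}.
\end{equation}
\emph{Until the end of Section \ref{sec:energy} we fix admissible amplitudes.} All estimates are uniform in them, and probabilities and $L^p$ norms of random variables refer to the angles.

Put $\Omega_n=\omega(n)-r_n^2$. By \eqref{num1}, $r_n^2\les m(\log K)^4x_n^{2(\al-1)/3}=o(1)h^{2\al-1}x_n^{2(\al-1)/3}$ as $K\to\infty$. Using Young's inequality, and $hx_n\le|n|$ for $|n|\ge K$, we get
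\begin{equation}\label{gauge}
r_n^2\le\tau^{-1}x_n^{\al-1},\qquad r_n^2\le o(1)\big(\tau^{-1}+|n|^{2\al-2}\big).
\end{equation}

\subsection{The phase function and counting estimates}
Consider quadruples $\bar n$ with $n_1-n_2+n_3-n_4=0$ and $n_2\ne n_1,n_3$. A \emph{block} $B$ is obtained by fixing the dyadic sizes of $|n_1-n_2|$, $|n_3-n_2|$ and of each $|n_i|$. Precisely, $N_i$ is the least dyadic number with $N_i\ge\max(1,|n_i|)$. We attach the following quantities to a nonempty block.
\begin{itemize}
\item $M\ge M'\ge M''$ are the largest, third largest and smallest $N_i$. The second largest is comparable to $M$. We write $N_i\ll M$ if $N_i\le M/100$, and $N_i\sim M$ otherwise.
\item $x=x_M$, $x'=x_{M'}$, $x''=x_{M''}$, and $\sM=Kx=\max(K,M)$.
\item $k\le k'$ are the sizes of the two differences, and $P=kk'$.
\item $L=PM^{2\al-2}$ and $\Lambda=\max(1,\tau L)$.
\item $\pi_j=a^{-3}\prod_{i\ne j}a_{N_i}$.
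\end{itemize}
There are $O(\log^5(2M))$ blocks with a given $M$. On a block, $\lea$ denotes an inequality up to a factor $C\sM^{C_0(b-1/2)}$, with $C_0=C_0(\al,s)$. This absorbs logarithms, and factors $\sM^{C/p}$ for large $p$.

We have
\[
\omega(n_1)-\omega(n_2)+\omega(n_3)-\omega(n_4)=-\int_0^{n_1-n_2}\!\!\int_0^{n_3-n_2}\omega''(n_2+y+y')\,dy\,dy',
\]
whose modulus is comparable to $L$. By \eqref{gauge}, the phase $\phi=\Omega_{n_1}-\Omega_{n_2}+\Omega_{n_3}-\Omega_{n_4}$ therefore satisfies
\begin{equation}\label{phase}
\jb{\tau\phi}\sim\Lambda\quad\text{on }B.
\end{equation}
In the next two lemmas, $j\in\Z$ and $J$ is any interval of length $\tau^{-1}$.

\begin{lemma}\label{lem:pairs}
Among the pairs with $\max(\jb n,\jb{n'})\sim R$,
\begin{align*}
\#\{n-n'=j,\ \Omega_n-\Omega_{n'}\in J\}&\les\min(R,1+\ell_R/|j|)\qquad(j\ne0),\\
\#\{n+n'=j,\ \Omega_n+\Omega_{n'}\in J\}&\les\min(R,1+\ell_R^{1/2})\les h.
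\end{align*}
In particular, both counts are $O(\min(K,1+\ell_R))$.
\end{lemma}

\begin{proof}
By \eqref{gauge}, $\omega(n)\mp\omega(n')$ lies in an interval of length $O(\tau^{-1}+R^{2\al-2})$. As a function of $n$, it has first derivative of size $\ges|j|R^{2\al-2}$ in the first case, and second derivative $\ges R^{2\al-2}$ in the second. The remaining claims use $\ell_h=h^2$ and $\ell_K\le K$.
\end{proof}

For triples we use the following theorem of Branton and Sargos \cite{BS} (see also \cite{HS}). If $f$ is $C^2$ with $|f''|\sim\lambda$ on an interval of length $\mathcal L$, and $0<\delta\le\frac14$, then the number of integers $n$ in this interval with $\operatorname{dist}(f(n),\Z)\le\delta$ is
\begin{equation}\label{BS}
O\big(\mathcal L\lambda^{1/3}+\mathcal L\delta+(\delta/\lambda)^{1/2}+1\big).
\end{equation}

\begin{lemma}\label{lem:triples}
Prescribe the dyadic sizes of three integers. Let $M$ be the largest size and $A$ the middle one. The number of triples with $n_1+n_2+n_3=j$ and $\Omega_{n_1}+\Omega_{n_2}+\Omega_{n_3}\in J$ is
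\[
\les\log(2M)\,(A^{2/3}+\ell_M+h).
\]
If $A\sim M$ and one specified entry is confined to an interval of length $k\ge1$, the number is $\les\log(2M)\,(k^{1/2}M^{1/6}+\ell_M)$.
\end{lemma}

\begin{proof}
Put $x=x_M$. By \eqref{gauge}, $\sum\omega(n_i)\in[E-D,E]$ for some $E$ and
\[
D\sim\min(\tau^{-1}+M^{2\al-2},\ \tau^{-1}x^{\al-1}).
\]
We may assume $n_1\le n_2\le n_3$. Fix the signs and, at a logarithmic cost, the dyadic size $d$ of $n_3-j/3\sim n_3-n_1$. If $d\les1$ or $A\les1$ there are $O(1)$ triples, so let both be large.

The entry $n_2$ ranges over an interval of length $\mathcal L\les\min(A,d)$. Since $\omega'(n_3)-\omega'(n_1)\sim dM^{2\al-2}$, each triple can be moved to $(n_1-t,n_2,n_3+t)$ on the arc
\[
y_1\le y_2\le y_3,\qquad\textstyle\sum y_i=j,\qquad\sum\omega(y_i)=E,
\]
with $0\le t\le\delta:=CD/(dM^{2\al-2})$. This arc is a graph over an interval of values of $y_2$. The count is thus at most
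\begin{equation}\label{trivial}
C\min(A,d)(1+\delta),\qquad\text{where } d\delta\les1+\ell_M.
\end{equation}
This suffices if $\delta\ge\frac14$, so assume $\delta<\frac14$.

Differentiating along the arc with respect to $y_2$ gives $y_1'=-\varsigma$ and $y_3'=\varsigma-1$, with
\[
\varsigma=\frac{\omega'(y_3)-\omega'(y_2)}{\omega'(y_3)-\omega'(y_1)}\in[0,1],\qquad
y_1''=-y_3''=\frac{\varsigma^2\omega''(y_1)+\omega''(y_2)+(1-\varsigma)^2\omega''(y_3)}{\omega'(y_3)-\omega'(y_1)}.
\]
All coordinates are monotone. So our size restrictions persist, up to $O(1)$, on the smallest sub-arc containing the moved triples, and we let $\mathcal L$ be its length in $y_2$. There the last numerator is at least $\omega''(y_2)+\frac12\min(\omega''(y_1),\omega''(y_3))\ges A^{2\al-2}$. It is also $O(A^{2\al-2})$: if, say, $|y_3|\sim M\gg A$, then $1-\varsigma\les(A/M)^{2\al-1}$. Hence \eqref{BS} applies with $\lambda=d^{-1}(A/M)^{2\al-2}$, and the count is
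\[
\les\mathcal L\lambda^{1/3}+1+\ell_M+(DA^{2-2\al})^{1/2}.
\]
We have $\mathcal L\lambda^{1/3}\les A^{2/3}$. If one entry is confined to an interval of length $k$, then $\lambda\mathcal L^2\les k$, by monotonicity for $y_1,y_3$ and by $\lambda\mathcal L\les1$ for $y_2$. When $A\sim M$, this gives $\mathcal L\lambda^{1/3}\les k^{1/2}M^{1/6}$.

The term $(DA^{2-2\al})^{1/2}$ is $O(1+\ell_M)$ if $A\sim M$, and $O(h)$ if $A\ge hx^{1/2}$. There remains the case $A\ll M$, $A\le hx^{1/2}$. If $M\le K$, use \eqref{trivial}. If $M>K$, the value of $\omega$ at the large entry lies in an interval of length $O(\tau^{-1}x^\al)=O(M^{2\al-1})$. That entry then takes $O(1)$ values, and Lemma \ref{lem:pairs} gives $O(h)$ triples.
\end{proof}

\subsection{Probabilistic tools}
Each angle is a smooth Lipschitz image of a real Gaussian. By Borell's inequality \cite{Bor}, if a set $\Theta$ of angle sequences has probability at least $\frac12$, then for large $r$
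\begin{equation}\label{borell}
\mathbb P\big(\operatorname{dist}_{\ell^2}(\theta,\Theta)\ge r\big)\le e^{-cr^2}.
\end{equation}
For the same reason, Pisier's Poincar\'e inequality \cite{Pi} applies. If $U$ is a mean zero trigonometric polynomial with values in a Banach space, then $\|U\|_{L^r}\les\|\sum_lg_l'\partial_{\theta_l}U\|_{L^r}$, where the $g_l'$ are new independent real Gaussians. For Hilbert space valued $U$ this gives
\begin{equation}\label{poinc}
\|U\|_{L^r}\les_r\big\|\,\|DU\|_{\rm HS}\big\|_{L^r},\qquad 1\le r<\infty.
\end{equation}
For $U$ with values in the Schatten class $S_p$, $2\le p<\infty$, the non-commutative Khintchine inequality \cite{LP} gives
\begin{equation}\label{nck}
\|U\|_{L^r(S_p)}\les_{p,r}\|\operatorname{row}(\partial_{\theta_l}U)_l\|_{L^r(S_p)}+\|\operatorname{col}(\partial_{\theta_l}U)_l\|_{L^r(S_p)},
\end{equation}
where row and col denote the block row and block column operators.

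Let $\HH=\ell^2(\Z;L^2(\R))$. A \emph{field} is a sequence $F=(F_n)$ of $L^2(\R)$-valued trigonometric polynomials, each depending on finitely many angles, such that
\begin{equation}\label{equiv}
F_n\big((\theta_l+t+lt')_l\big)=e^{i(t+nt')}F_n(\theta)\qquad(t,t'\in\R).
\end{equation}
It need not take values in $\HH$. We measure it by
\[
[F]_p=\big\|\,\|DF\|_{\ell^2\to\HH}\big\|_{L^p}+\sup_n\|F_n\|_{L^p}.
\]
Note that
\begin{equation}\label{l2}
\big\|\,\|P_RF\|_\HH\big\|_{L^p}\les R^{1/2}[F]_p\qquad(p\ge2).
\end{equation}

A \emph{form on the block $B$} is an expression
\[
\TT(f_1,\dots,f_4)=\sum_{\bar n\in B}\int_{\R^4}T(\bar n,\bar\xi)f_1(n_1,\xi_1)\cj{f_2(n_2,\xi_2)}f_3(n_3,\xi_3)\cj{f_4(n_4,\xi_4)}\,d\bar\xi.
\]
Its norm on $\HH^4$ is $\|\TT\|$. Inserting fields in one or two slots leaves a random form, whose norm is written $\|\TT(F)\|$ or $\|\TT(F,F')\|$. Inserting three leaves a vector $\TT(F,F',F'')\in\HH$.

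For a nonempty proper subset $I\subset\{1,\dots,4\}$, let $\|T\|_I$ be the $L^2$ operator norm of $T$ from the variables $(n_i,\xi_i)_{i\in I}$ to the others. Put
\[
H(T)=\sup_{i,n}\|\ind_{n_i=n}T\|_{L^2},\qquad W(T)=H(T)+\max_{|I|=2}\|T\|_I.
\]
Then $\|\TT\|\le\|T\|_I$. Also $\|T\|_{\{i\}}\le H(T)$, since any three frequencies determine the fourth.

\begin{lemma}\label{lem:random}
Let $2\le p<\infty$, and let $F,F',F''$ be fields with $[\,\cdot\,]_{3p}\le1$, placed in distinct slots. If $F$ is in slot $i$ and $j\ne i$, then
\begin{align*}
\big\|\,\|\TT(F)\|\,\big\|_{L^p}&\les_p\max\big(\|T\|_{\{j\}},\|T\|_{\{i,j\}}\big)^{1-\frac2p}\|T\|_{L^2}^{\frac2p},\\
\big\|\,\|\TT(F,F')\|\,\big\|_{L^p}&\les_pM^{1/p}W(T),\qquad\qquad\sup_n\|\TT(F,F',F'')_n\|_{L^p}\les_pH(T).
\end{align*}
\end{lemma}

\begin{proof}
The contraction of $T$ with one, two or three fields has mean zero, by \eqref{equiv}. For two slots of opposite parity we use $t'$, because their frequencies are distinct on $B$. In all other cases we use $t$.

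View such a contraction as an operator between two groups of the free variables, and apply \eqref{nck} and the Leibniz rule. When the derivative falls on $F$, the row and column operators are obtained by freeing the slot of $F$, adding it to one of the two groups, and composing with $DF\otimes\mathrm{Id}$ or its transpose (conjugated in even slots). So we can remove $F$ at the price of $\|DF\|$, provided we allow its slot to join either group.

Removing all fields in this way, with H\"older's inequality at each step, leaves Schatten norms of $T$. These are at most $\|T\|_I^{1-2/p}\|T\|_{L^2}^{2/p}$, and $\|T\|_{L^2}\les M^{1/2}H(T)$. This proves the first two bounds, where for the first we start with the group $\{j\}$. The third follows in the same way from \eqref{poinc}.
\end{proof}

We say that $\TT$ has \emph{size} $\mathsf S$ if for each $p<\infty$ there is $p_1<\infty$ such that, for all fields with $[\,\cdot\,]_{p_1}\le1$ and all choices of slots,
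\begin{equation}\label{size}
K\|\TT\|+K^{\frac12}\big\|\,\|\TT(F)\|\,\big\|_{L^p}+\big\|\,\|\TT(F,F')\|\,\big\|_{L^p}+\sup_n\|\TT(F,F',F'')_n\|_{L^p}\lea\mathsf S.
\end{equation}
Sizes add when forms are added. The powers of $K$ anticipate remainders of norm about $K^{1/2}$.

\section{Local well-posedness}\label{sec:lwp}

Write a solution of \eqref{trunc} with initial amplitudes $r_n$ as $\ft u(\tau t,n)=e^{i\tau t\Omega_n}f_n(t)$, and define
\[
G_B(f^1,f^2,f^3)_n=i\tau\chi(t)\sum_{\bar n\in B,\ n_4=n}e^{i\tau t\phi}f^1_{n_1}\cj{f^2_{n_2}}f^3_{n_3}.
\]
For $|t|\le1$, equation \eqref{trunc} becomes
\begin{equation}\label{feq}
\partial_tf_n=\sum_{B:\,M\le N}G_B(f,f,f)_n-i\tau(|f_n|^2-r_n^2)f_n.
\end{equation}
Let $\II G=\chi(t)\int_0^tG$ and, mode by mode, $\mathcal R(f,f',G)=-2i\tau\,\II\big(f\operatorname{Re}\II(\cj{f'}G)\big)$. We solve
\begin{equation}\label{fixed}
f=\chi\ft u_0+\mathcal M^N(f),\qquad\mathcal M^N(f)=\sum_{B:\,M\le N}\Big[\II G_B(f,f,f)+\mathcal R\big(f,f,G_B(f,f,f)\big)\Big].
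\end{equation}
A solution of \eqref{fixed} satisfies $\partial_t|f_n|^2=2\operatorname{Re}\big(\cj{f_n}\sum_BG_B(f,f,f)_n\big)$ on $[-1,1]$. So it solves \eqref{feq} there whenever $|\ft u_0(n)|=r_n$.

\subsection{Function spaces}
We write $\wt f(\xi)$ for the Fourier transform in time. Define
\begin{align*}
\rho^0_n(\xi)&=\frac{a_n}{\jb\xi}+\frac{d_n}{\jb\xi^b},& d_n&=a_nx_n^{2s_-+\eps}\min\Big(1,\frac h{\jb n}\Big)^{\al-1},\\
\rho^1_n(\xi)&=\frac{a_n}{\jb\xi^{1+\beta}}+\frac{\tau am\ell^{1/2}K^\eps z_n(\xi)^{\gamma+\eps}}{\jb\xi},& z_n(\xi)&=\max\Big(x_n,\frac{h\jb\xi^{1/2\al}}K\Big),
\end{align*}
and $\rho_n=\min(\rho^0_n,\rho^1_n)$. The first weight controls the resonant term, and the second is used in the energy estimate. By \eqref{num1},
\begin{equation}\label{weights}
d_n\les\min(a,a_n),\qquad a_n\jb\xi^{-2}\le\rho_n\le\rho_n^0\les a_n\jb\xi^{-b}.
\end{equation}
All three weights, as well as $\jb\xi^{1-b}\rho^1_n$, are nonincreasing in $|\xi|$. Changing $\jb\xi$ by a factor $A\ge1$ changes each weight by at most a factor $A^2$.

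Let $X_n$ and $Y_n$ be the Hilbert spaces with norms
\begin{align*}
\|f\|_{X_n}&=\frac{\|\wt f/\rho_n\|_{L^2}}{\log(K+|n|)},\\
\|G\|_{Y_n}^2&=\frac{\|G\|^2_{H^{b-1}}}{d_n^2}+\Big(\frac{a_n}{a^2q}\Big)^2\sum_\pm\|\ind_{\pm t>0}G\|_{H^{-1}}^2+\Big\|\frac{\wt G}{\jb\xi\rho^1_n}\Big\|_{L^2}^2,
\end{align*}
where $G$ is supported in $[-2,2]$. Let $X$ and $Y$ be their $\ell^2$ sums. We identify weighted spaces such as $X$ with $\HH$ by dividing the Fourier transform by the weight. This defines fields and sizes of forms on them.

\begin{lemma}\label{lem:linear}
We have $\|\II G\|_{X_n}\les\|G\|_{Y_n}$ and
\[
\|\mathcal R(f,f',G)\|_{X_n}\les K^{-1}\log^2(K+|n|)\,\|f\|_{X_n}\|f'\|_{X_n}\|G\|_{Y_n}.
\]
\end{lemma}

\begin{proof}
Let $\|G\|_{Y_n}=1$ and $\wt U=\ind_{|\xi|>1}\wt G/(i\xi)$. Then $\|\chi U\|_{X_n}\les\|U\|_{X_n}\les1$ and $\|\II G-\chi U\|_{H^2}\les\|G\|_{H^{b-1}}\les a_n$. The first bound follows from \eqref{weights}.

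For the second, normalize $\|\wt f/\rho_n\|_{L^2}=\|\wt{f'}/\rho_n\|_{L^2}=1$. Split $f'=f'_1+f'_2$ with $\|f'_1\|_{H^1}\les a_n$ and $\|f'_2\|_{H^b}\les d_n$. The middle term of the $Y_n$ norm gives $\|\int_0^tG\|_{L^2(-2,2)}\les a^2q/a_n$. An integration by parts then yields $\|\II(\cj{f_1'}G)\|_{L^2}\les a^2q$. Since $H^b\cdot H^{b-1}\subset H^{b-1}$, we also have $\|\II(\cj{f_2'}G)\|_{L^2}\les d_n^2\les a^2$. Hence $\|\mathcal R\|_{H^1}\les\tau a_na^2q$. Finally, Lemma \ref{lem:num} gives $q\les\min(h,\ell^{1/2})$, and so $\rho_n\ges\tau mq\,a_n\jb\xi^{-1}$. The claim follows from $m=Ka^2$.
\end{proof}

\subsection{The local well-posedness result}
Let $\psi_n(\theta)=\ind_{n\notin S}r_ne^{i\theta_n}$. Then $\chi\psi$ is a field in $X$ with $[\chi\psi]_p\les1$.

Consider finite ordered rooted trees $\tr$ in which each inner vertex has three or five children and is labelled by a block. Define $F_\tr$ by placing $\chi\psi$ at the leaves and applying, at each inner vertex, the corresponding trilinear or quintilinear map from \eqref{fixed}. Multilinearity is understood over $\R$. Fix an integer $D\ge3/\eps$. Using only blocks with $M\le N$, let $y^N$ be the sum of $F_\tr$ over the trees of height at most $D$, and let $e^N$ be the sum over those of height $D+1$. Then
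\begin{equation}\label{picard}
\chi\psi+\mathcal M^N(y^N)=y^N+e^N.
\end{equation}
Put $\mathsf R=K^{1/2}\log^3K$.

\begin{proposition}\label{prop:lwp}
For $\theta$ in a set of probability at least $\frac34$, the following holds. Let $\ft u_0(n)=r_ne^{i\theta_n'}$ with $\|\theta'-\theta\|_{\ell^2}\le K^{1/2}\log^2K$. Then for every $N$, equation \eqref{fixed} has a unique solution of the form $y^N(\theta)+v^N$ with $\|v^N\|_X\le\mathsf R$. Moreover, $\Phi^N_t(u_0)$ converges in $C([-\tau,\tau];H^\sigma)$ to a solution of \eqref{NLS} of norm $O(K^{1+s_-})$.
\end{proposition}

\subsection{Nonlinear estimates}
Fix a block. For $j\in\{1,\dots,4\}$, let $\st_j^2$ be the least of the following quantities:
\begin{align}
&P,\label{T1}\\
&xx'\big(\min(k,K^{2/3})+\ell_M\big),\label{T2}\\
&K^{-2}P+x'\big(k^{1/2}M^{1/6}+\ell_M\big)\qquad\text{(included only if $N_j\ll M$)}.\label{T3}
\end{align}
In particular,
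\begin{equation}\label{T4}
\st_j^2\les\ell xx'\qquad\text{if }M>K.
\end{equation}
Write $\eta=\xi_1-\xi_2+\xi_3-\xi_4+\tau\phi$.

\begin{lemma}\label{lem:model}
\textup{(i)} Let $\varphi\ge0$ with $\|\varphi\|_{L^1}+\|\varphi\|_{L^\infty}\le1$. If $|T|\le\varphi(\eta)\prod_{i\ne j}\jb{\xi_i}^{-b}$, then $\TT$ has size $K\st_j$.

\textup{(ii)} If $|T|\le\prod_{i=1}^4\jb{\xi_i}^{-b}$, then $\TT$ has size $K\min(P,K\sqrt{xx'})$.
\end{lemma}

\begin{proof}
(i) We estimate the norms of the kernel, and then collect the bounds.

\emph{Operator norms.} Fixing one frequency leaves $O(\min(P,MM'))$ quadruples, so $H(T)^2\les\min(P,MM')$. Consider a partition $\{i,j\}\cup\{i',i''\}$. Apply Cauchy--Schwarz with the factors $\varphi^{1/2}\jb{\xi_i}^{-b}$ and $\varphi^{1/2}\jb{\xi_{i'}}^{-b}\jb{\xi_{i''}}^{-b}$. Since $2b>1$, this gives
\[
\|T\|_{\{i,j\}}^2\les Z_1Z_2.
\]
Here $Z_1$ is the largest number of pairs $(n_i,n_j)$ for given $(n_{i'},n_{i''})$, and $Z_2$ is the largest number of pairs $(n_{i'},n_{i''})$ for given $(n_i,n_j)$ with $\phi$ in a given interval of length $\tau^{-1}$. We have $Z_1\les\min(P,N_i,N_j)$ and, by Lemma \ref{lem:pairs}, $Z_2\les\min(K,N_{i'},N_{i''})$. Therefore
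\begin{equation}\label{W}
W(T)^2\les\min(KP,MM').
\end{equation}
Next choose the partition in which both pairs have difference of size $k'$. Each pair then contains a frequency comparable to $M$. So $Z_1\les k$ and $Z_2\les1+\ell_M/k'$, which gives
\begin{equation}\label{inj1}
\|\TT\|^2\les k+\ell_M.
\end{equation}
If $N_j\ll M$, two of the other frequencies are comparable to $M$. Then $Z_1\les M'$ and $Z_2\les1+\ell_M$ for every partition. Similarly, $\|T\|_{\{j\}}^2$ is controlled by the number of quadruples with $n_j$ fixed and $\phi$ in an interval of length $\tau^{-1}$. We count these by choosing the smallest remaining frequency and applying Lemma \ref{lem:pairs}. Thus
\begin{equation}\label{low}
\|T\|_{\{j\}}^2+\|T\|_{\{i,j\}}^2\les M'(1+\ell_M)\qquad(N_j\ll M,\ i\ne j).
\end{equation}

\emph{A Strichartz bound.} For $i\neq j$, let $U_i=\sum_n\int e^{iny+it(\xi+\tau\Omega_n)}\jb\xi^{-b}|f_i(n,\xi)|d\xi$, with $n$ of size $N_i$. By Plancherel, $|\TT(f_1,\dots,f_4)|\les\|f_j\|_\HH\|\prod_{i\ne j}U_i\|_{L^2(\R\times\T)}$. Complex conjugations do not affect the last norm. As in \cite{Bo93}, Cauchy--Schwarz therefore bounds $\|\TT\|^2$ by the count in Lemma \ref{lem:triples}.

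If $N_j\sim M$, the middle size of the other three frequencies is $O(M')$. If $N_j\ll M$, it is comparable to $M$. In the latter case we use that $n_j$ is within distance $k$ of another frequency: we split both into intervals of length $k$, and sum the pieces by Cauchy--Schwarz. Since $h\le K^{2/3}$, we obtain
\begin{equation}\label{inj2}
\|\TT\|^2\lea\begin{cases}x'K^{2/3}+\ell_M&\text{if }N_j\sim M,\\ k^{1/2}M^{1/6}+\ell_M&\text{if }N_j\ll M.\end{cases}
\end{equation}

\emph{Conclusion.} Lemma \ref{lem:random}, \eqref{W} and $\|\TT\|^2\les P$ give the size $K\sqrt P$. If instead we bound the second term of \eqref{size} by \eqref{l2}, we get the size $Kx^{1/2}\|\TT\|+W(T)$. With \eqref{W}, \eqref{inj1} and \eqref{inj2}, this proves \eqref{T2}, except for the bound with $K^{2/3}$ when $N_j\ll M$.

When $N_j\ll M$, we use \eqref{l2} only for a field in slot $j$, and Lemma \ref{lem:random} with \eqref{low} for the other slots. The square of the resulting size is
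\[
\min(P,MM')+K^2x'\big(k^{1/2}M^{1/6}+\ell_M\big).
\]
This proves \eqref{T3} and the remaining case of \eqref{T2}.

(ii) The same counts, without any restriction on $\phi$, give $W(T)\les\min(P,\sqrt{MM'})$. By Lemma \ref{lem:random}, $\TT$ has size $KW(T)$.
\end{proof}

\begin{corollary}\label{cor:cutoff}
Let $|\wt\zeta(\eta)|\les\jb\eta^{-1}$ and $|\Psi(\bar n)|\le1$, and let $\varrho$ be $\rho$ or $\rho^0$. With the weight $\varrho$ in all four slots, the form
\[
\int\zeta(t)\sum_{\bar n\in B}\Psi(\bar n)e^{i\tau t\phi}f^1_{n_1}\cj{f^2_{n_2}}f^3_{n_3}\cj{f^4_{n_4}}\,dt
\]
has size
\[
am\sum_{j=1}^4\pi_j\Big(\varrho_{N_j}(\Lambda)\st_j+\frac{a_{N_j}}\Lambda\min\big(P,K\sqrt{xx'}\big)\Big).
\]
If $\zeta$ is a fixed Schwartz function, the second term may be omitted.
\end{corollary}

\begin{proof}
Let $c_0$ be a small constant. Where $|\eta|\le c_0\Lambda$, \eqref{phase} forces $\jb{\xi_j}\ges\Lambda$ for some $j$. There we apply Lemma \ref{lem:model}(i) and \eqref{weights}, losing a logarithm. Where $|\eta|>c_0\Lambda$, we apply Lemma \ref{lem:model}(ii). If $\zeta$ is Schwartz, we use everywhere that $\varrho_{n_j}(\xi_j)\les\jb\eta^2\varrho_{N_j}(\Lambda)$ for the largest $|\xi_j|$.
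\end{proof}

\begin{proposition}\label{prop:tri}
Express each term of $\|G_B(f^1,f^2,f^3)\|_Y$ by duality as a form on $X^3\times\HH$. Each of these forms has size $\sM^{-\eps/2}$.
\end{proposition}

\begin{proof}
Since $P\les\min(M^2,\Lambda\ell_M)$, \eqref{num2} gives
\begin{equation}\label{gain}
\nu:=\tau m\sqrt{P/\Lambda}\les K^{-\eps}\min(1,h/M)^{\al-1}\le K^{-\eps}x^{1-\al}.
\end{equation}
For the first and third terms of the $Y$ norm, the kernel contains the rapidly decaying factor $\wt\chi(\eta)$, which absorbs powers of $\jb\eta$. Up to such powers, \eqref{phase} leaves two cases:
\begin{itemize}
\item[(A)] $\jb{\xi_4}\sim\Lambda$;
\item[(B)] $\jb{\xi_j}\ges\max(\Lambda,\jb{\xi_4})$ for some $j\le3$.
\end{itemize}
We apply Lemma \ref{lem:model}(i) with the index $4$ in case (A), and with the index $j$ in case (B).

\smallskip\noindent\textbf{Term 1.} The weight in the fourth slot is $d_{n_4}^{-1}\jb{\xi_4}^{b-1}$. In case (B), $\jb{\xi_j}^{-b}\jb{\xi_4}^{b-1}\les\Lambda^{b-1}\jb{\xi_4}^{-b}$. So in both cases \eqref{T1} gives the size $\nu a\pi_4/d_{N_4}$. Now $a\pi_4\les a_{N_4}$ if $s\ge0$, and $\pi_4\les x^{3s_-}$ if $s<0$. The function $x_M^{3s_-+\eps}\min(1,h/M)^{\al-1}$ is nonincreasing in $M$. Hence the size is $O(\sM^{-\eps})$.

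\smallskip\noindent\textbf{Term 2.} If $M\le K$, this term is dominated by the first, because multiplication by $\ind_{\pm t>0}$ is bounded on $H^{b-1}$. Let $M>K$. The weight in the fourth slot is at most $\rho^0_{n_4}/(a^2q)$. Since $\Lambda\ge x^{2\al-2}/\ell_K$, we have $\rho^0_{N_j}(\Lambda)\les aq\Lambda^{-1/2}$. Corollary \ref{cor:cutoff} with $\zeta=\ind_{\pm t>0}\chi$ gives the size
\[
x^{3s_-}\nu+q^{-1}\tau m\ell_Mx^{4s_-}\les K^{-\eps}\big(x^{3s_-+1-\al}+x^{4s_-+2-2\al}\big)\les\sM^{-\eps},
\]
where we used $\ell_K\le hq$.

\smallskip\noindent\textbf{Term 3.} The weight in the fourth slot is $1/(\jb{\xi_4}\rho^1_{n_4}(\xi_4))$. By the monotonicity of $\jb\xi^{1-b}\rho^1_n$, the sizes in cases (A) and (B) are respectively
\begin{equation}\label{AB}
\frac{\tau am\pi_4\st_4}{\Lambda\rho^1_{N_4}(\Lambda)}\qquad\text{and}\qquad\tau am\pi_4\st_j\sup_{\jb\xi\ges\Lambda}\frac{\jb\xi^{b-1}\rho_{N_j}(\xi)}{a_{N_j}\rho^1_{N_4}(\xi)}.
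\end{equation}

Suppose first that $M\le K$. Then $\rho^1_{N_j}=\rho^1_{N_4}$, so the second quantity is $\lea\nu$. Considering $M\le h$ and $M\ge h$ separately, and using $P\les M^2$, we find $\min(P,\ell_M)\les h^2\Lambda^{-2\beta}$. So $\st_4\les\ell^{1/2}+h\Lambda^{-\beta}$, and the first quantity is $O(K^{-\eps})$.

Now let $M>K$. Put $z=z_{N_4}(\Lambda)$ and $\kappa=x/z\ges1$. Using $\rho\le\rho^0$, the quantities \eqref{AB} are
\begin{equation}\label{AB2}
\lea(Kz)^{-\eps}\frac{\pi_4\st_4}{\ell^{1/2}z^\gamma}\qquad\text{and}\qquad\lea(Kz)^{-\eps}\frac{\pi_4\st_j}{\ell^{1/2}z^\gamma}\Big(\Lambda^{-\frac12}+\frac{d_{N_j}}{a_{N_j}}\Big).
\end{equation}
If $N_4\sim M$, then $z\sim x$ and $\pi_4\sqrt{xx'}\les x^\gamma$, so \eqref{T4} concludes.

Let $N_4\ll M$. Then $k'\sim M$ and $kM^{2\al-1}\sim L\les(Kz)^{2\al}$. Hence
\begin{equation}\label{kz}
1\le k\les Kz\kappa^{1-2\al},\qquad\kappa\les\min(x,M^{1/2\al}),\qquad Kz\ges M^{1/2}.
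\end{equation}
Either $M'\les N_4$ or $k\ges M'$, and in both cases $x'\les z$. Therefore $\pi_4\les x^{-2s}z^{s_-}=z^{\gamma-1}\kappa^{-2s}$. By the last bound in \eqref{kz}, it suffices to show that the factors multiplying $(Kz)^{-\eps}$ in \eqref{AB2} are bounded.

If $N_j\ll M$, which includes $j=4$, then \eqref{T3} and \eqref{kz} give
\[
\pi_4^2\st_j^2\les z^{2\gamma-2}\kappa^{-4s}\Big((z^2+z\ell_K)\kappa^{2-2\al}+z(Kz)^{\frac23}\kappa^{\frac23-\al}\Big)\les\ell z^{2\gamma}.
\]
In the last step we used $-4s+\frac23-\al<\frac{\al-2}3$, the bound $\kappa\les(Kz)^{1/(2\al-1)}$, and the definition of $\vartheta$.

If $N_j\sim M$, then \eqref{T4} gives $\pi_4\st_j\les\ell^{1/2}z^\gamma\kappa^{\frac12-2s}$. The product $\kappa^{\frac12-2s}d_{N_j}/a_{N_j}$ is bounded by \eqref{num3}. The product $\kappa^{\frac12-2s}\Lambda^{-1/2}$ is bounded because $\Lambda\ges\tau M^{2\al-1}\ge x^{2\al-1}$ and $1-4s<2\al-1$.
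\end{proof}

\begin{corollary}\label{cor:multi}
Consider either of the two multilinear maps attached to a block in \eqref{fixed}. Given $p$, fill some of its arguments with fields satisfying $[\,\cdot\,]_{p_1}\le1$, for a sufficiently large $p_1$. If $l\ge1$ arguments remain free, the norm of the resulting map $X^l\to X$ is $\lea K^{-\frac{l-1}2}\sM^{-\eps/2}$ in $L^p$. If none remains free, the output is a field with $[\,\cdot\,]_p\lea\sM^{-\eps/2}$.
\end{corollary}

\begin{proof}
Combine Proposition \ref{prop:tri} with Lemma \ref{lem:linear}. For a field in one of the first two arguments of $\mathcal R$, use $\|\max_{|n|\le M}\|F_n\|_{X_n}\|_{L^p}\les M^{1/p}[F]_p$. The same bound applies to $G_B(F,F',F'')$ in $Y_n$. This proves the first claim, and bounds the individual modes in the second. The derivative of the output is bounded by the Leibniz rule and the case $l=1$. Both maps preserve \eqref{equiv}.
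\end{proof}

\subsection{Proof of Proposition \ref{prop:lwp}}
For a tree, let $|\tr|$ be the product of $\sM^{-\eps/3}$ over its inner vertices. By Corollary \ref{cor:multi} and induction on the height,
\begin{equation}\label{tree}
[F_\tr]_p\les_p|\tr|\qquad\text{for all $p<\infty$ and all $\tr$ of height at most }D+1.
\end{equation}
If $\tr$ has height $D+1$, it contains a path of $D+1$ inner vertices starting at the root. Choose the vertex of this path with the least $\sM$, and estimate the subtree rooted there in $X$ by \eqref{l2}. This costs $\sM^{1/2}\le|\tr|^{-1/2}$, by the choice of $D$. From there up to the root, apply Corollary \ref{cor:multi} with $l=1$. We obtain
\begin{equation}\label{tall}
\big\|\,\|F_\tr\|_X\big\|_{L^p}\les_p|\tr|^{1/2}.
\end{equation}
The sum of $|\tr|^{1/2}$ over all trees of height between $1$ and $D+1$ is $o(1)$ as $K\to\infty$.

Put $v_0=\ft u_0-\psi(\theta)$. Admissibility controls the modes in $S$, and the hypothesis on $\theta'$ controls the others. Thus $\|\chi v_0\|_X\les K^{1/2}\log^2K=o(\mathsf R)$. By \eqref{picard}, equation \eqref{fixed} for $f=y^N+v$ reads
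\begin{equation}\label{veq}
v=\chi v_0+e^N+\mathcal M^N(y^N+v)-\mathcal M^N(y^N).
\end{equation}
Expand the last difference in blocks, trees and powers of $v$. Each term has $l\ge1$ copies of $v$. By Corollary \ref{cor:multi} and \eqref{tree}, the sum of the Lipschitz constants of all these terms on $\{\|v\|_X\le\mathsf R\}$, with no restriction on the blocks, has expectation $o(1)$. By \eqref{tall}, so does the sum of the norms of all possible terms of $e^N$. Also, since $\sigma<s-\frac12$, \eqref{weights} and \eqref{tree} give
\[
\mathbb E\sum_{\tr}\Big(\sum_n\jb n^{2\sigma}\|(F_\tr)_n\|_{L^\infty_t}^2\Big)^{1/2}\les K^{s_-}\log K.
\]

By Markov's inequality, with probability at least $\frac34$, the last series is $O(K^{1+s_-})$ and the right side of \eqref{veq} is a $\frac12$-contraction of the ball, for all $N$ and all permitted $v_0$. These contractions are partial sums of one uniformly convergent series, so their fixed points $v^N$ converge in $X$. This gives the convergence of $\Phi^N_t(u_0)$ and the stated bound.

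Finally, after discarding a null set of $\theta$, Proposition \ref{prop:tri} shows that for every $n$
\[
\sum_B\ \sup_N\sup_{\|v\|_X\le\mathsf R}\|G_B(y^N+v,y^N+v,y^N+v)_n\|_{H^{b-1}}<\infty.
\]
So we may pass to the limit in \eqref{feq} by dominated convergence, and the limit is a solution.\qed

\section{Energy estimates}\label{sec:energy}

Let $\EE_N(u)=\sum_{|n|\le N}w(n)|\ft u(n)|^2$ and $\Psi(\bar n)=w(n_1)-w(n_2)+w(n_3)-w(n_4)$. For real $\zeta$ supported in $[-1,1]$, define
\[
\QQ_{B,\zeta}(f^1,\dots,f^4)=\frac\tau2\operatorname{Im}\int\zeta(t)\sum_{\bar n\in B}\Psi(\bar n)e^{i\tau t\phi}f^1_{n_1}\cj{f^2_{n_2}}f^3_{n_3}\cj{f^4_{n_4}}\,dt.
\]
Let $\QQ^N_\zeta(f)$ be the sum of $\QQ_{B,\zeta}(f,f,f,f)$ over the blocks with $M\le N$. Symmetrizing in \eqref{trunc}, we find that if $f$ corresponds to $\Phi^N_t(u_0)$, then
\begin{equation}\label{flux}
\int\zeta(t/\tau)\frac d{dt}\EE_N(\Phi^N_t(u_0))\,dt=\QQ^N_\zeta(f).
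\end{equation}
Fix an even $\zeta_0\in C_c^\infty((-1,1))$ with $\sum_{j\in\Z}\zeta_0(t-j)=1$.

\begin{proposition}\label{prop:energy}
For $\theta$ in a set of probability at least $\frac34$, the bounds
\[
|\QQ^N_{\zeta_0}(y^N+v)|\le\tau K^{1-c},\qquad\sup_{0\le t\le1}|\QQ^N_{\ind_{[-t,t]}}(y^N+v)|\le K
\]
hold for all $N$ and all $\|v\|_X\le\mathsf R$.
\end{proposition}

Since $w$ is constant on $[-K,K]$, we have $\Psi=0$ unless $M>K$. We consider only such blocks, and begin with the symbol.

\begin{lemma}\label{lem:symbol}
For each $j$, with $z=z_{N_j}(\Lambda)$,
\[
\Delta_j:=\frac{a^2K^{2\al}\sup_B|\Psi|}L\,z^\gamma\pi_j\sqrt{xx'x''}\les x^{-c}.
\]
\end{lemma}

\begin{proof}
Let $\varpi=(x')^{2s}$ if $s\ge0$, and $\varpi=(x'')^{2s}$ if $s<0$. We claim that
\begin{equation}\label{Psi}
\frac{a^2K^{2\al}|\Psi|}L\les\frac\varpi{x^{2\al-1}x'}.
\end{equation}
If $k'\ll M$, all frequencies are comparable, and $\Psi$ is a second difference of size $O(Pw(M)/M^2)$. If $k'\sim M$, group the frequencies into two pairs with difference of size $k$. For such a pair $(n,n')$,
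\[
|w(n)-w(n')|\les\frac kR\max(w(n),w(n')),\qquad R=\max(K,|n|,|n'|)\ges Kx'.
\]
As $2s\le1$, this is $O(a^{-2}\varpi k/(Kx'))$. In both cases \eqref{Psi} follows.

Note that $z\les x$. If $s\ge0$, then $\pi_j\les(xx'x'')^{-s}$, and so
\[
\Delta_j\les x^{\frac52-2\al-3s}(x''/x')^{\frac12-s}\le x^{\frac52-2\al-3s}.
\]
If $s<0$ and $N_j\sim M$, the same bound on $\pi_j$ gives
\[
\Delta_j\les x^{\frac52-2\al-4s}(x''/x')^{\frac12+s}\le\max\big(x^{\frac52-2\al-4s},x^{2-2\al-5s}\big).
\]

Let $s<0$ and $N_j\ll M$. Put $z_*=(x^{2\al-1}x')^{1/2\al}\ge x'$. We have $z\les\max(x',L^{1/2\al}/K)$ and the trivial bound $a^2|\Psi|\les\varpi$. So the left side of \eqref{Psi} is $O(\varpi\max(z,z_*)^{-2\al})$. Since $\pi_j\les x^{-2s}(x')^{-s}$,
\[
\Delta_j\les z_*^{\gamma-2\al}x^{\frac12-2s}(x')^{\frac12-s}(x'')^{\frac12+2s}.
\]
This monomial is largest at one of $(x',x'')=(x,x),(x,1),(1,1)$. The corresponding exponents of $x$ are at most
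\[
\tfrac52-2\al-4s,\qquad2-2\al-6s,\qquad1-\al-2s.
\]
In every case the exponents are negative, by \eqref{num1}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:energy}]
\textbf{Step 1: the size of the forms.} We first show that
\begin{equation}\label{cross}
h\Lambda^{-\beta}\st_j\les\ell\sqrt{xx'}.
\end{equation}
Let $k_0=\min(k,K^{2/3})\le\ell$. By \eqref{T2} and $h^2\ell_K\le\ell^2$, it suffices to prove $h^2\Lambda^{-2\beta}k_0\le\ell^2$. We have $\Lambda\ge\max(1,k_0^2/\ell_K)$. If $\al\ge2$, then $2\beta\ge\frac12$, and the left side is at most $h^2\ell_K^{1/2}\le\ell^2$. If $\al\le2$, it is at most
\[
h^{2/\al}(h^2\ell_K)^{2\beta}k_0^{1-4\beta}\le h^{2/\al}\ell.
\]
Here $h^{2/\al}\le\ell$, because $h^{1+\al}\le\ell K^{\al-1}\le\ell^{(3\al-1)/2}\le\ell^{\al(1+\al)/2}$. This proves \eqref{cross}.

Combining \eqref{cross}, \eqref{T4}, \eqref{num2} and $a_{N_j}\les az^\gamma$, we get
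\[
\rho^1_{N_j}(\Lambda)\st_j\les\sM^{2\al\eps}\,\frac{am\ell}L\,z^\gamma\sqrt{xx'}.
\]
By Corollary \ref{cor:cutoff} and Lemma \ref{lem:symbol}, $\QQ_{B,\zeta_0}$ is the imaginary part of a form on $X^4$ of size $\mathsf S$, where
\begin{equation}\label{S1}
\sqrt{x''}\,\mathsf S\les\tau\sM^{2\al\eps}\frac{m^2\ell}{K^{2\al}}\max_j\Delta_j\les\tau\sM^{-c}.
\end{equation}
For $\zeta=\ind_{[-t,t]}$, the second term in Corollary \ref{cor:cutoff} adds $mK^{1-2\al}\max_j\Delta_j$. Since $m\le h^{2\al-1}$, in this case
\begin{equation}\label{S2}
\sqrt{x''}\,\mathsf S\les\sM^{-c}.
\end{equation}

\smallskip\noindent\textbf{Step 2: inserting the expansion.} Fill each slot of $\QQ_{B,\zeta}$ with $v$ or with a normalized tree $F_\tr/|\tr|$. We claim that the supremum of the modulus over $\|v\|_X\le\mathsf R$ is $\lea K\sqrt{x''}\,\mathsf S$ in $L^p$.

If $v$ occurs at least twice, this is immediate from \eqref{size}. Next, any form of size $\mathsf S$ satisfies
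\begin{equation}\label{three}
\big\|\,\|\TT(F,F',F'')\|_\HH\big\|_{L^p}\lea(M'')^{1/2}\mathsf S.
\end{equation}
Indeed, if the smallest frequency is in the free slot, we sum the last term of \eqref{size} over $O(M'')$ modes. Otherwise we apply \eqref{l2} to the field with the smallest frequency and use the third term of \eqref{size}. This settles the terms where $v$ occurs once.

If $v$ does not occur, \eqref{poinc} and \eqref{three} give the claim, provided that the mean vanishes. To see that it does, put $f^*(t)=\cj{f(-t)}$. Then $(\chi\psi)(-\theta)=(\chi\psi(\theta))^*$. Applying $*$ to all arguments turns $G_B$ into $-G_B^*$, and $\II(G^*)=-(\II G)^*$. So both multilinear maps in \eqref{fixed} commute with $*$, and $F_\tr(-\theta)=F_\tr(\theta)^*$. As $\zeta$ is even, $\QQ_{B,\zeta}$ changes sign when $*$ is applied to all its arguments. The term is therefore odd in $\theta$, and its mean is zero.

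\smallskip\noindent\textbf{Step 3: summation.} For $\zeta=\ind_{[-t,t]}$, each term is Lipschitz in $t$, with a constant that is $O(\sM^C)$ in $L^p$. The supremum over $t$ thus reduces to a grid of $\sM^{C'}$ points, at the harmless cost $\sM^{C'/p}$. Now sum absolute values over all trees and blocks, using \eqref{S1} and \eqref{S2}. The suprema over $N$ and $v$ of the two quantities in the proposition have expectations $O(\tau K^{1-c})$ and $O(K^{1-c})$. We conclude by Markov's inequality, after decreasing $c$.
\end{proof}

\section{Uniform bounds on the transported measures}\label{sec:long}

We now let the amplitudes be random again. For fixed $u_0$ and $N$, write $\EE(t)=\EE_N(\Phi^N_t(u_0))$. Let $E_K\subset H^\sigma$ be the Borel set of data with the following properties.
\begin{itemize}
\item[(a)] $\Phi^N_t(u_0)$ converges in $C([-\tau,\tau];H^\sigma)$ to a solution of norm at most $CK^{1+s_-}$.
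\item[(b)] $|\int\zeta_0(t/\tau)\EE'(t)dt|\le\tau K^{1-c}$ for every $N$.
\item[(c)] $|\EE(t)-\EE(-t)|\le K$ for $|t|\le\tau$ and every $N$.
\end{itemize}
From here on $c$ is the constant of Proposition \ref{prop:energy}. For admissible amplitudes, Propositions \ref{prop:lwp} and \ref{prop:energy} both hold on a set $\Theta$ of probability at least $\frac12$. By \eqref{flux}, every datum whose angles are at distance less than $K^{1/2}\log^2K$ from $\Theta$ lies in $E_K$. Hence \eqref{adm}, \eqref{borell} and Fubini's theorem give
\begin{equation}\label{EK}
\mu^K(E_K^c)\le e^{-K\log^3K}.
\end{equation}

The $\sigma$-finite measure $\mathfrak m=e^{\EE_N}\mu^K$ is invariant under $\Phi^N_t$. Indeed, on the low modes it is a multiple of Lebesgue measure and the flow is Hamiltonian, while each high mode is rotated by an angle depending only on its modulus.

The next lemma converts the symmetric bound (c) into a one-sided bound.

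\begin{lemma}\label{lem:oneside}
Let $E_{K,N}=\{u_0\in E_K:\sup_{|t|\le\tau}|\EE(t)-\EE(0)|\le3K\}$. Then $\mu^K(E_{K,N}^c)\le3e^{7K}\mu^K(E_K^c)$.
\end{lemma}

\begin{proof}
The maximal ergodic theorem states that for real $g\in L^1(\mathfrak m)$,
\[
\int_Ug\,d\mathfrak m\ge0,\qquad U=\Big\{\sup_{r>0}\int_0^rg\circ\Phi^N_t\,dt>0\Big\}.
\]
(This follows from Hopf's discrete theorem \cite{Kr}, applied to $\Phi^N_{2^{-j}}$ and $2^j\int_0^{2^{-j}}g\circ\Phi_t^N\,dt$, as $j\to\infty$.) With $g=(\ind_{E_K^c}-e^{-7K})e^{-\EE_N}$, it gives $\mu^K(U)\le e^{7K}\mu^K(E_K^c)$.

Suppose that there is a first time $r\in(0,\tau]$ with $|\EE(r)-\EE(0)|=3K$. Call $t$ good if $\Phi^N_t(u_0)\in E_K$. If $t\in[0,r/2]$ and $t+r/2$ were both good, property (c) at these two times would give
\[
|\EE(2t)-\EE(0)|\le K,\qquad|\EE(r)-\EE(2t)|\le K,
\]
which is impossible. So at least half of $[0,r]$ is not good, and
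\[
\int_0^rg\circ\Phi^N_t(u_0)\,dt\ge re^{-\EE(0)}\big(\tfrac12e^{-3K}-e^{-4K}\big)>0.
\]
Thus $u_0\in U$. Negative times are treated in the same way.
\end{proof}

\begin{proposition}\label{prop:long}
Let $T_K=K^c$. For every $N$ there is a set $A_{K,N}$ with $\mu_s(A_{K,N}^c)\les K^{-2}$, on which $\Phi^N_{j\tau}(u_0)\in E_K$ for all integers $|j|\le T_K/\tau$. Moreover, for every Borel set $V$ and $|t|\le T_K$,
\begin{equation}\label{transport}
\mu_s\big(A_{K,N}\cap\{\Phi^N_t(u_0)\in V\}\big)\le C_K\mu^K(V),
\end{equation}
with $C_K$ independent of $N$.
\end{proposition}

\begin{proof}
For $0\le J\le T_K/\tau$, let $A_J$ be the set where $\Phi^N_{j\tau}(u_0)\in E_{K,N}$ for $0\le j\le J$. Put $Z(t)=\sum_{j=0}^J\zeta_0(t/\tau-j)$. On $A_J$, property (b) gives $|\int Z'\EE\,dt|\le(J+1)\tau K^{1-c}\le2K$.

The function $Z'$ is bounded in $L^1$ and supported in $[-\tau,0]\cup[J\tau,(J+1)\tau]$, with integrals $1$ and $-1$ on these two intervals. By the definition of $E_{K,N}$, it follows that $|\EE(J\tau)-\EE(0)|\les K$. Applying this to every smaller $J$ as well, we get $|\EE(t)-\EE(0)|\le CK$ on $A_J$ for $0\le t\le(J+1)\tau$. For such $t$, the invariance of $\mathfrak m$ yields
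\begin{equation}\label{step}
\mu^K\big(A_J\cap\{\Phi^N_t(u_0)\in V\}\big)\le e^{CK}\int(\ind_Ve^{-\EE_N})\circ\Phi^N_t\,d\mathfrak m=e^{CK}\mu^K(V).
\end{equation}
Taking $t=(J+1)\tau$ and $V=E_{K,N}^c$, we obtain $\mu^K(A_J\setminus A_{J+1})\le e^{CK-K\log^3K}$ from \eqref{EK} and Lemma \ref{lem:oneside}. The same bound holds for $A_0^c$, and the number of steps is polynomial in $K$.

Let $A_{K,N}$ be the intersection of the last $A_J$, its analogue for negative times, and the set where \eqref{density} holds. The bound on $\mu_s(A_{K,N}^c)$ follows because $K\log^3K$ dominates $K\log^2K$. Finally, \eqref{transport} follows from \eqref{density} and \eqref{step}.
\end{proof}

\section{Convergence of the truncated flow and quasi-invariance}\label{sec:limit}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $K$. By Egorov's theorem and inner regularity, there is a compact set $\mathcal K\subset E_K$ on which the convergence in (a) is uniform, with $\mu^K(E_K\setminus\mathcal K)$ as small as we wish. By \eqref{transport}, we can choose it so that for every $N$ the set
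\[
A'_{K,N}=\{u_0:\Phi^N_{j\tau}(u_0)\in\mathcal K\text{ for all }|j|\le T_K/\tau\}
\]
has $\mu_s$-measure $1-O(K^{-2})$.

The local solution map is uniformly continuous on $\mathcal K$, being a uniform limit of continuous maps. Induction on $|j|$ therefore shows that
\[
\lim_{N,N'\to\infty}\ \sup_{u_0\in A'_{K,N}\cap A'_{K,N'}}\ \sup_{|t|\le T_K}\|\Phi^N_t(u_0)-\Phi^{N'}_t(u_0)\|_{H^\sigma}=0.
\]
Letting $K\to\infty$, we see that $\Phi^N(u_0)$ is Cauchy in probability in $C([-T,T];H^\sigma)$ for every $T$. Call the limit $\Phi(u_0)$. The Galerkin approximations have the same limit, since $\|(1-P_N)\Phi^N_t(u_0)\|_{H^\sigma}=\|(1-P_N)u_0\|_{H^\sigma}\to0$.

Pass to an almost surely convergent subsequence. With probability $1-O(K^{-2})$, the datum belongs to $A'_{K,N}$ for infinitely many $N$ in this subsequence. In that case, for each $|j|\le T_K/\tau$, we have $\Phi_{j\tau}(u_0)\in\mathcal K$, and $(\Phi_{j\tau+t}(u_0))_{|t|\le\tau}$ is the local solution from (a) with this initial value. These intervals overlap, so $\Phi(u_0)$ solves \eqref{NLS} on $[-T_K,T_K]$, with norm $O(K^{1+s_-})$. By Borel--Cantelli, this holds almost surely for all large dyadic $K$. We obtain a global solution, and (iii) with $A=(1+s_-)/c$.

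Proposition \ref{prop:long} implies
\begin{equation}\label{uac}
\mu_s(\Phi^N_t(u_0)\in V)\le CK^{-2}+C_K\mu^K(V),\qquad|t|\le T_K.
\end{equation}
This passes to the limit $N\to\infty$ for open $V$, and then extends to Borel sets by outer regularity. If $\mu_s(V)=0$, then $\mu^K(V)=0$ for every $K$. Letting $K\to\infty$ gives $(\Phi_t)_\#\mu_s\ll\mu_s$.

It remains to pass to the limit in $\Phi^N_{t+t'}=\Phi^N_t\circ\Phi^N_{t'}$. By \eqref{uac}, the laws of $\Phi^N_{t'}$ are uniformly absolutely continuous with respect to $\mu_s$. Hence $(\Phi^N_t-\Phi_t)\circ\Phi^N_{t'}\to0$ in probability. Together with Lusin's theorem for $\Phi_t$, the same fact gives $\Phi_t\circ\Phi^N_{t'}\to\Phi_t\circ\Phi_{t'}$ in probability. This proves the group property and completes (i). Finally, $\mu_s=(\Phi_t)_\#(\Phi_{-t})_\#\mu_s\ll(\Phi_t)_\#\mu_s$, which completes (ii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:neg}]
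Let $z_N(t)=\int_\T u^N(t)dx$. Then $z_N'(0)$ is a cubic polynomial in the $g_n$. The $\sim N^2$ triples of distinct frequencies of size $\sim N$ show that its $L^2$ norm is $\ges N^{1-3s}$. By hypercontractivity and the Paley--Zygmund and Markov inequalities, there is an event of probability bounded below, uniformly in $N$, on which
\[
|z_N'(0)|\ges N^{1-3s},\qquad\|P_Nu_0\|_{L^2}^2\les N^{1-2s}.
\]
Put $\lambda_N=N^{2\al}+N^{2-2s}$. On this event, mass conservation and Bernstein's inequality give, for all times,
\[
\|\partial_tu^N\|_{L^2}\les\lambda_NN^{\frac12-s},\qquad|z_N''|\les\|\partial_tu^N\|_{L^2}\|u^N\|_{L^4}^2\les\lambda_NN^{2-3s}.
\]
Let $t_N$ be a small multiple of $(N\lambda_N)^{-1}$. By Taylor's formula,
\[
|z_N(t_N)-z_N(0)|\ges N^{-3s}/\lambda_N\sim\min(N^{-3s-2\al},N^{-s-2})\to\infty.
\]
Since $t_N\to0$, no subsequence of $z_N$ is bounded in probability in $C([0,T])$.
\end{proof}

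\end{document}
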